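\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hm}{\widehat M}
\newcommand{\tm}{\widetilde M}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
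\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weyl-parallel tori]{Weyl-parallel tori and the fundamental groups of compact ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50}

\begin{abstract}
ECS manifolds are the pseudo-Riemannian manifolds with parallel Weyl tensor that are neither conformally flat nor locally symmetric. In 2007 Derdzinski and Roter asked whether a torus, or any compact manifold with an Abelian fundamental group, can carry an ECS metric. We show that the $n$-torus does so precisely when $n\ge5$ and the metric signature has at least two signs of each kind. Conversely, a compact ECS manifold of dimension $n$ either is finitely covered by a torus with an explicit plane-wave metric, or has a fundamental group which is not virtually Abelian and grows at least like $r^{n+1}$. This exponent is sharp, and no assumption is made about rank, completeness or genericity. Our construction also yields ECS metrics on all torus bundles over the circle with $n\ge9$ and $b_1\ge2$.
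\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is {\it essentially conformally symmetric}, or {\it ECS}, when its Weyl tensor $W$ is parallel and nonzero, while its curvature tensor is not parallel. Roter \cite{roter} found such metrics in every dimension, and Derdzinski and Roter \cite{dr-tohoku,dr-local} described them locally. They are indefinite, and carry Olszak's null parallel distribution $\D$ \cite{olszak}. The dimension of $\D$, equal to $1$ or $2$, is called the {\it rank}.

Compact ECS manifolds were constructed by Derdzinski and Roter \cite{dr-compact} for $n=5,8,11,\dots$, and then by Derdzinski and Terek, first for all $n\ge5$ \cite{dt-new} and later, with rank two, for odd $n$ \cite{dt-homog,dt-corr}. These examples are nontrivial torus bundles over the circle, and their fundamental groups are not virtually Abelian, cf.\ \cite{terek}. The only restriction on the fundamental group of an {\it arbitrary\/} compact ECS manifold that we know from the literature is that it is infinite \cite{dr-jgp}.

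In 2007 Derdzinski and Roter asked whether some torus admits an ECS metric and, more generally, whether a compact ECS manifold may have an Abelian fundamental group \cite[Section 7, Question II]{dr-padge}. Both answers turn out to be affirmative, and all the manifolds in question can be described. By the {\it index\/} of a metric signature we mean the smaller of its numbers of plus and minus signs.

\begin{maintheorem}\label{torus}
Let $n\ge4$. The torus $T^n$ carries an ECS metric of a given signature if and only if $n\ge5$ and the index is at least two. In each such signature, the local-isometry types of ECS metrics on $T^n$ form an infinite-dimensional family.
\end{maintheorem}

The simplest of these metrics is the one induced on a quotient of $\R^2\times\C\times\R^{n-4}$ by
\[
dt\,dz+\mathrm{Re}\,[\psi(t)^2d\zeta^2]+u(t)^2\la dy,dy\ra .
\]
Here $u>0$ and $\psi$ are periodic eigenfunctions of one Hill operator, and $\psi$ is complex-valued and winds around $0$. This is a special case of the {\it ECS tori\/} of Definition~\ref{ecst}. Our main result states that ECS tori are the only compact ECS manifolds with small fundamental groups. We denote by $\beta(r)$ the number of elements of word length at most $r$ in a finitely generated group.

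\begin{maintheorem}\label{dicho}
For a compact ECS manifold $M$ of dimension $n$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] Some finite isometric covering of $M$ is an ECS torus. Then $M$ is geodesically complete, of rank one, of index at least two, and $n\ge5$.
\item[(ii)] The group $\pi_1M$ is not virtually Abelian, and $\beta(r)\ge cr^{n+1}$ for some $c>0$ and all $r\ge1$.
\end{enumerate}
If $\pi_1M$ is Abelian, $M$ itself is an ECS torus. The exponent $n+1$ cannot be improved for any $n\ge5$.
\end{maintheorem}

Thus, for instance, there are no ECS metrics on $S^k\times T^{n-k}$ with $k\ge2$, or on non-Abelian compact connected Lie groups. The construction behind Theorem~\ref{torus} also works for a large class of torus bundles, by which we mean mapping tori of matrices in $\mathrm{GL}(n-1,\Z)$.

\begin{maintheorem}\label{bundl}
Every torus bundle over the circle of dimension $n\ge9$, with the first Betti number $b_1\ge2$, carries a geodesically complete ECS metric.
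\end{maintheorem}

Up to finite coverings, the condition $b_1\ge2$ is necessary for complete metrics of rank one (Remark~\ref{neces}).

Most of the work in Theorem~\ref{dicho} concerns rank two. Structure theorems for compact ECS manifolds were so far available in rank one \cite{dt-top,dt-metric}, and for a Ricci-recurrent class in rank two \cite{dt-rr}. One of our steps needs no hypothesis on $\pi_1M$: in rank two, a single compact leaf of $\D^\perp$ with finite holonomy forces a finite covering of $M$ to be a bundle over a closed surface (Theorem~\ref{fibr}).

\section*{Outline of the argument}

After the preliminaries, Section~\ref{pw} recalls the plane-wave models. Section~\ref{ex} proves all our existence claims. It follows the scheme of \cite{dr-compact,dt-new}, which builds compact quotients from periodic solutions of a Riccati equation, and uses the inverse mapping theorem as in \cite{dt-new}. The new point is that the solutions need not be diagonalizable over $\R$, so that their monodromy can be trivial.

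The remaining sections prove Theorem~\ref{dicho}. By Gromov's theorem we may assume that $\pi_1M$ is nilpotent. Section~\ref{rt} realizes the rank-two models inside a null cone. Section~\ref{nh} gives a completeness lemma, adapting ideas of Fried, Goldman and Hirsch \cite{fgh,gh} from affine geometry. Section~\ref{ro} settles rank one. In Section~\ref{cl} we show that the volume of compact leaves is a polynomial, and combine this with a bounded-volume argument of the kind used in \cite{ems}. Section~\ref{ni} treats nilpotent groups in rank two, Section~\ref{ab} excludes the Abelian ones, and Section~\ref{pf} assembles the proofs.

\section{Preliminaries}\label{pr}

Manifolds are connected. We write $\tm$ for the universal covering of $M$, and $\Gamma=\pi_1M$.

\begin{remark}\label{grow}
If $\beta(r)\le Cr^k$ for infinitely many $r$, the group has a torsion-free nilpotent subgroup of finite index \cite{gromov,dries-wilkie}. Such a subgroup is a lattice in a simply connected nilpotent Lie group \cite[Chapter II]{raghunathan}. With $\fh$ denoting the Lie algebra of the latter, $\beta(r)$ is comparable to $r^D$ for some
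$D\ge\dim\fh+\dim\,[\fh,\fh]$, see \cite{bass}. If the lattice is the fundamental group of a compact aspherical $n$-manifold, then $\dim\fh=n$.
\end{remark}

\begin{remark}\label{hull}
Let a simply connected nilpotent Lie group act on a contractible manifold $X$, and let a subgroup $\Pi$ act freely, properly discontinuously and cocompactly. Then $\Pi$ is a lattice in a unique connected subgroup $\rH$, and {\it $\rH$ is simply transitive on $X$}. In fact, $\rH$ acts properly, hence freely, and $\dim\rH=\dim X$.
\end{remark}

\begin{remark}\label{fgh}
A compact flat affine manifold whose affine holonomy group is nilpotent and volume-preserving is complete, and has unipotent linear holonomy \cite[Theorem A]{fgh}.
\end{remark}

\begin{remark}\label{homot}
Let $S$ be a compact oriented manifold, and let $\pi_1S$ act on a contractible manifold $X$. Equivariant mappings $\widetilde S\to X$ are sections of a bundle with the fibre $X$. They therefore exist, and any two are homotopic. If $\mu$ is an invariant closed form on $X$ of degree $\dim S$, all its pullbacks under such mappings have the same integral over $S$.
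\end{remark}

\begin{remark}\label{jets}
Isometries and Killing fields are determined by their $1$-jets at one point. In particular, a Killing field vanishing on a hypersurface is zero. The orbit mapping of a frame embeds the isometry group as a closed submanifold of the frame bundle \cite[Chapter I, Theorems 3.2 and 5.1]{kobayashi}.
\end{remark}

\section{The plane-wave models}\label{pw}

Fix a function $f$ on an open interval $I$, a pseudo-Euclidean space $V$ of dimension $m=n-2$, and a nonzero traceless self-adjoint $A\in\mathrm{End}\,V$. The corresponding {\it plane-wave model\/} is $\hm=I\times\R\times V$ with Roter's metric
\begin{equation}\label{met}
\la(f(t)+A)v,v\ra\,dt^2+dt\,ds+\la dv,dv\ra .
\end{equation}
Its Weyl tensor is parallel and nonzero, $dt$ is parallel, and the Ricci tensor is $(2-n)f\,dt\otimes dt$. The metric is ECS when $f$ is nonconstant, and complete when $I=\R$. It has rank one if $\mathrm{rank}\,A\ge2$, and rank two otherwise. Every rank-one ECS manifold is locally of this form, with $\D$ spanned by $\partial_s$. The pair $(V,A)$ is recovered from $dt$ and $W$, with $V$ the space of parallel sections of $\partial_s^\perp/\R\partial_s$. See \cite{dr-local,dt-corr,terek}.

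Let $\E$ be the space of solutions $u:I\to V$ of $\ddot u=(f+A)u$, with the symplectic form $\Omega(u,w)=\la\dot u,w\ra-\la u,\dot w\ra$. The Heisenberg group $\rN=\R\times\E$, with the center $\rZ=\R\times\{0\}$, acts on $\hm$ by the isometries
\[
(r,u)\cdot(t,s,v)=(t,\,s+r-\la\dot u(t),2v+u(t)\ra,\,v+u(t)),
\]
and conjugation by $(0,w)$ sends $(r,u)$ to $(r-2\Omega(w,u),u)$. Further isometries are
\begin{equation}\label{qpc}
(t,s,v)\mapsto(qt+p,\,s/q,\,Cv),
\end{equation}
where $C\in\rO(V)$ satisfies $CAC^{-1}=q^2A$, and
\begin{equation}\label{qpf}
q>0,\qquad qI+p=I,\qquad f(t)=q^2f(qt+p).
\end{equation}
We set $\rG_0=\rO_A\ltimes\rN$, where $\rO_A$ is the centralizer of $A$ in $\rO(V)$. This algebraic group acts on each level of $t$ by affine mappings of determinant $\pm1$.

\begin{lemma}[cf.\ \cite{terek}]\label{rigid}
An isometry between connected open subsets of $\hm$ which replaces $t$ by $qt+p$, with {\rm(\ref{qpf})}, is the restriction of a composite of {\rm(\ref{qpc})} and an element of $\rN$.
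\end{lemma}

\begin{proof}
It induces some $C\in\rO(V)$, and $CAC^{-1}=q^2A$ since it preserves $W$. We may thus assume that $(q,p,C)=(1,0,\Id)$. Now $\rN$ is transitive on the levels of $t$, and its isotropy groups realize all linear isometries that fix $dt$ and induce the identity on $V$. Remark~\ref{jets} completes the proof.
\end{proof}

Let $\LL\subseteq\E$ be a Lagrangian subspace for which all the evaluations $U(t):\LL\to V$ are isomorphisms. Then $B=\dot UU^{-1}$ is self-adjoint and $\dot B+B^2=f+A$. Conversely, every self-adjoint solution $B$ arises in this way. The substitution $s=z-\la\dot Uy,Uy\ra$, $v=Uy$, with $y\in\LL\approx\R^m$, turns (\ref{met}) into
\begin{equation}\label{ros}
dt\,dz+\la U(t)\,dy,U(t)\,dy\ra ,
\end{equation}
and the Abelian subgroup $\R\times\LL$ of $\rN$ then acts by translations in $z$ and $y$.

\begin{defn}\label{ecst}
Suppose that $I=\R$, $f$ is nonconstant, and $U^*U$ has a period $p>0$. An {\it ECS torus\/} is the quotient of $\R^n$, with the metric (\ref{ros}), by a lattice of translations whose $t$-components form the group $p\Z$.
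\end{defn}

\section{Existence: tori and torus bundles}\label{ex}

For a real matrix $P$, let $\R[P]$ be the commutative algebra of polynomials in $P$.

\begin{lemma}\label{ricc}
Suppose that $P^2$ is not a multiple of $\Id$, and let $k>2\|P\|$ be an integer. For every $C^\infty$ function $f$ of period $1/k$ and mean value $0$ which is sufficiently $C^0$-small, there exist $A\in\R[P]$, not a multiple of $\Id$, and a curve $B:\R\to\R[P]$ of period $1/k$ and mean value $-P$, such that $\dot B+B^2=f+A$.
\end{lemma}

\begin{proof}
Let $C^i_0$ be the space of $C^i$ curves in $\R[P]$ of period $1/k$ and mean value $0$, and let an overline denote the mean value. The mapping
\[
C^1_0\ni Y\mapsto\dot Y-2PY+Y^2-\overline{Y^2}\in C^0_0
\]
has the differential $Y\mapsto\dot Y-2PY$ at $0$. This is an isomorphism, as the inverse of $d/dt$ has norm at most $1/k$ on $C^0_0$. Hence every small $f\,\Id$ is the image of a small $Y$, which is smooth if $f$ is. We set $B=Y-P$ and $A=P^2+\overline{Y^2}$.
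\end{proof}

\begin{proposition}\label{mapt}
Let $\Phi\in\mathrm{GL}(n-1,\Z)$ fix a vector $e\ne0$. Suppose that $\Phi$ acts on $V=\R^{n-1}/\R e$ as $Ce^P$, where $C^2=\Id$, $CP=PC$, and $P^2$ is not a multiple of $\Id$. Then the mapping torus of $\Phi$ is a quotient of complete ECS plane-wave models with infinitely many degrees of freedom in $f$. As the inner product of $V$ one may use any for which $C$ and $P$ are self-adjoint.
\end{proposition}

\begin{proof}
Such an inner product exists: every real matrix is self-adjoint for some nondegenerate symmetric form, and we apply this in both eigenspaces of $C$. Take $f\ne0$ and $A,B$ from Lemma~\ref{ricc}, and move the trace of $A$ into $f$. All elements of $\R[P]$ are self-adjoint and commute with the isometry $C$. We obtain a complete ECS model, and a subspace $\LL\approx V$ as above, with $U(t)=\exp\int_0^tB$. The group $\rH=\R\times\LL$ is simply transitive on each level of $t$.

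Conjugation by the isometry $\sigma(t,s,v)=(t+1,s,Cv)$ replaces $u\in\E$ with $Cu(t-1)$. Since $U(t-1)=e^PU(t)$, it acts on $\rH$ by $(r,y)\mapsto(r,Ce^Py)$. Every linear functional on $\LL$ has the form $-2\Omega(w,\,\cdot\,)$. Hence, for a suitable $w\in\E$ and a linear identification $\rH=\R^{n-1}$, conjugation by $\gamma=(0,w)\sigma$ equals $\Phi$. The quotient of $\hm$ by the group generated by $\gamma$ and $\Z^{n-1}$ is the mapping torus of an affine mapping with the linear part $\Phi$, and so it is diffeomorphic to that of $\Phi$.
\end{proof}

\begin{proof}[Existence in Theorem~\ref{torus}]
Let $n\ge5$ and $\Phi=\Id$. We identify $V$ with $\C\times\R^{n-4}$, and set $C=\Id$ and $P(\zeta,y)=(2\pi i\zeta,0)$. This $P$ is self-adjoint for $\mathrm{Re}\,\zeta\zeta'+\la y,y'\ra$, with any inner product in $\R^{n-4}$, which realizes all signatures of index at least two. The local geometry determines $f$ up to the two-parameter family of substitutions $f\mapsto q^2f(qt+p)$, cf.\ \cite[Section 3]{dt-new}. The local-isometry types therefore form an infinite-dimensional family.
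\end{proof}

\begin{remark}\label{sharp}
The same $C$ and $P$ may be used for $\Phi$ equal to $\Id$ plus a single off-diagonal entry $1$. The resulting ECS manifold is the product of a three-dimensional Heisenberg nilmanifold and $T^{n-3}$. Its fundamental group has $\beta(r)$ comparable to $r^{n+1}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{bundl}]
As $b_1\ge2$, the monodromy $\Phi$ fixes some $e\ne0$. Let $T$ be the automorphism induced in $V=\R^{n-1}/\R e$. Set $C=-\Id$ on the generalized eigenspaces of $T$ for negative eigenvalues, and $C=\Id$ on the invariant complement. Then $T=Ce^P$, with $P$ the principal logarithm of $CT$. Proposition~\ref{mapt} applies unless $P^2=c\,\Id$ for some $c\in\R$.

In that case, split $V$ into summands indecomposable under the pair $(C,P)$. On each of them $C=\pm\Id$, while $P$ is a scalar $\pm\sqrt c$ (if $c>0$), a fixed $2\times2$ block (if $c<0$), or a nilpotent block of size $1$ or $2$ (if $c=0$). Mutually nonisomorphic summands thus have total dimension at most $6$. Since $\dim V\ge7$, two summands are isomorphic. Their sum $V'\ne V$ is the complexification of either one, and we add $2\pi i$ to $P$ on $V'$. This leaves $e^P$ unchanged, but alters the trace of $P^2$ on $V'$. The new $P^2$ is not a multiple of $\Id$.
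\end{proof}

\section{The rank-two models}\label{rt}

Let $E$ be a real $3$-space with a volume form, and $x:\Sigma\to E\smallsetminus\{0\}$ an immersed surface transverse to the lines through $0$. Contracting the volume form with $x$ gives an area form $\alpha$ on $\Sigma$. The equation $\mathrm{D}dx=-\rho\,x$ defines the centroaffine connection $\mathrm{D}$ and its Ricci tensor $\rho$. In this section $V$ is a pseudo-Euclidean space of dimension $n-4$. We set
\[
\hm=\{(\sigma,v,\xi)\in\Sigma\times V\times E^*:\ 2\xi(x(\sigma))+\la v,v\ra=0\},
\]
and, for a symmetric $2$-tensor $\tau$ on $\Sigma$,
\begin{equation}\label{two}
g=g_0+\tau,\qquad g_0=2\,d\xi(dx)+\la dv,dv\ra .
\end{equation}
Thus $(\hm,g_0)$ is locally a section of the null cone in $\mathcal{W}=E\times V\times E^*$. Given a sign $\varepsilon$, we call $\tau$ {\it admissible\/} if
\begin{equation}\label{adm}
\tau_{jk}=-2\alpha_{jl}\alpha_{kr}T^{lr},\qquad T^{jk}{}_{,jk}+T^{jk}\rho_{jk}=\varepsilon .
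\end{equation}

The covector $\eta=\xi\circ dx$ identifies $\hm$ with $T^*\Sigma\times V$. Differentiating $\eta$, one sees that $g_0=h^{\mathrm{D}}+\la dv,dv\ra-\la v,v\ra\rho$, where $h^{\mathrm{D}}$ is the Riemann extension of $\mathrm{D}$. So (\ref{two}) is the metric of \cite{dr-tohoku} and \cite[Section 3]{dr-local}, from which we quote the following. Admissible tensors exist locally. For admissible $\tau$, the Weyl tensor $W=\varepsilon\,\alpha\otimes\alpha$ is parallel, the leaves of $\D^\perp$ are the fibres over $\Sigma$, and $g$ is locally symmetric exactly when $\mathrm{D}\rho=0$. Every rank-two ECS manifold is locally of this form.

From now on, in rank two, {\it leaves\/} are those of $\D^\perp$, and {\it basic\/} objects are those which locally come from the leaf space.

Let $x^0,x^1,x^2$ be unimodular coordinates in $E$. Where $x^0\ne0$, we put $y^i=x^i/x^0$, $\bar\xi_i=\xi_i/x^0$ and $\bar v=v/x^0$, for $i=1,2$. Then
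\begin{equation}\label{bar}
\bar g=(x^0)^{-2}g=2\,dy^id\bar\xi_i+\la d\bar v,d\bar v\ra+\bar\tau_{ij}(y)\,dy^idy^j .
\end{equation}
For any metric of the form (\ref{bar}), the $dy^i$ are parallel. Its curvature tensor equals its Weyl tensor, and is a fixed nonzero multiple of
\begin{equation}\label{cur}
(\partial_1^2\bar\tau_{22}-2\partial_1\partial_2\bar\tau_{12}+\partial_2^2\bar\tau_{11})\,(dy^1\wedge dy^2)^{\otimes2}.
\end{equation}

Let $\rG_0=\rO(V)\ltimes\rN$ be the group of linear isometries of $\mathcal{W}$ which preserve the $E$-component. The unipotent group $\rN$ is an extension of $\mathrm{Hom}(E,V)$, acting by $v\mapsto v+u(x)$, by the group $\rZ=\Lambda^2E^*$, acting by $\xi\mapsto\xi+\omega(x,\,\cdot\,)$. The subgroup $\rZ$ is the center of $\rG_0$ and the kernel of its adjoint representation. The group $\rG_0$ acts on $\hm$ by isometries. On each leaf it is transitive, and affine in $(v,\eta)$ with determinants $\pm1$.

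The Killing field $K_\omega$ corresponding to $\omega\in\fz=\Lambda^2E^*$ is dual to the $1$-form $\omega(x,dx)$. These fields span $\D$. Moreover,
\begin{equation}\label{kom}
\begin{array}{l}
K_\omega\text{ vanishes exactly where }\omega(x,\,\cdot\,)=0\text{, and there, if }\omega\ne0,\\
\nabla K_\omega\text{ is a nonzero multiple of }\alpha\text{, and hence nilpotent.}
\end{array}
\end{equation}

\begin{lemma}\label{chart}
{\rm(a)} The metrics {\rm(\ref{two})} arising from two admissible tensors are locally isometric by mappings that cover the identity of $\Sigma$.

{\rm(b)} Let an isometry between connected open subsets of $\hm$ preserve $\tau$, and replace $x$ by $\lambda x$, with $\lambda\in\mathrm{GL}(E)$. Then it acts on $(x,v,\xi)$ as a composite of $\lambda\times\Id\times(\lambda^*)^{-1}$ and an element of $\rG_0$.
\end{lemma}

\begin{proof}
In (a), the two tensors give the same value in (\ref{cur}). Their difference in (\ref{bar}) thus locally equals $\partial_i\zeta_j+\partial_j\zeta_i$, and we replace $\bar\xi_i$ by $\bar\xi_i+\zeta_i$. In (b), the mapping preserves $g_0$. By Liouville's theorem it is induced by a linear isometry of $\mathcal{W}$, which must act as $\lambda$ on the $E$-component.
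\end{proof}

Let $M$ be a rank-two ECS manifold. Its metric determines $\mathrm{D}$ and $\pm\alpha$ on local leaf spaces, and these determine $x$ up to a linear mapping of determinant $\pm1$. We therefore have a mapping $x:\tm\to E$, equivariant under a homomorphism $\lambda:\Gamma\to\mathrm{GL}(E)$ with $\det\lambda=\pm1$, cf.\ \cite[Theorem 5.1]{dt-rr}. The holonomy group of a leaf $L$ is $\lambda(\pi_1L)$. By Lemma~\ref{chart}(b), the local Killing fields tangent to the leaves are those in $\fg_0$. They extend to $\tm$, where they form a Lie algebra $\fg_0$ acted on by $\Gamma$.

\begin{lemma}\label{radic}
Let $\fh\subseteq\fg_0$ be a nilpotent subalgebra whose evaluation at some point $p$ is an isomorphism onto $\D^\perp_p$.
\begin{enumerate}
\item[(a)] If $\fh$ is Abelian, $\dim(\fh\cap\fz)=2$.
\item[(b)] If $\fh\cap\fz=\{0\}$, then $\dim\,[\fh,\fh]\ge3$.
\end{enumerate}
\end{lemma}

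\begin{proof}
Let $\fk\subseteq\fh$ be the plane corresponding to $\D_p$. It contains $\fh\cap\fz$. For $w\in\fk$, choose $\omega$ so that $w'=w-K_\omega$ vanishes at $p$. Then $[w,\,\cdot\,]=[w',\,\cdot\,]$.

If $w$ is central in $\fh$, then $w'$ vanishes along the leaf near $p$. The skew-adjoint operator $\nabla w'$ at $p$ thus kills $\D^\perp_p$, and is a multiple of $\alpha$. By (\ref{kom}) and Remark~\ref{jets}, $w'\in\fz$. So {\it the elements of $\fk$ central in $\fh$ lie in $\fz$}, which proves (a).

In general, $[w,\,\cdot\,]$ induces on $\fh/\fk=\D_p^\perp/\D_p=V$, up to a sign, the $\mathfrak{so}(V)$-component $J_w$ of $w$. Hence $\fk\cap\fn=\{w\in\fk:J_w=0\}$ is an ideal of $\fh$. If nonzero, it contains a nonzero central element. Under the hypothesis of (b), $w\mapsto J_w$ is therefore injective on $\fk$. The images of two linearly independent skew-adjoint operators span a space of dimension at least $3$, and (b) follows.
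\end{proof}

\section{Nilpotent holonomy}\label{nh}

We need three pairs $(\rG,X)$, each with a surjective homomorphism $\chi:\rG\to\R^j$ whose kernel is $\rG_0$.
\begin{enumerate}
\item[(I)] $X$ is a plane-wave model with $I=(0,\infty)$ and $f=c/t^2$, for which all $q>0$ occur in (\ref{qpc}). The group $\rG$ is generated by $\rN$ and the mappings (\ref{qpc}), while $j=1$ and $\chi=\log q$.
\item[(II)] $\hm$ is a rank-two model over a strip $\Sigma$ with coordinates $(\phi,t)$, $t\in\R$. Translations in $t$ preserve $\tau$, and act on $x$ by a one-parameter subgroup $e^{tY}$ of $\mathrm{SL}(E)$. Here $j=1$, $\rG=\R\ltimes\rG_0$, and $X$ is a level of $\phi$.
\item[(III)] $X$ is a rank-two model over $\Sigma=\R^2$. All translations preserve $\tau$, and act on $x$ by elements of $\mathrm{SL}(E)$. Here $j=2$ and $\rG=\R^2\ltimes\rG_0$.
\end{enumerate}
In each case $X$ is contractible, with an invariant volume element, and the following hold.

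(a) The orbits of $\rZ$ are the fibres of a principal bundle $X\to X/\rZ=\R^j\times V$ with the group $\R$ or $\R^2$, whose action commutes with $\rG$. This action is generated by the gradient of $\log t$, or by those of the two coordinates of $\Sigma$.

(b) Some homomorphism $\varrho$ of $\rG$ into a real linear algebraic group maps $\rG_0$ isomorphically onto an algebraic subgroup. The target is $\mathrm{Aut}(\rN)\ltimes\rN$ in (I), and $\rO(\mathcal{W})$ otherwise.

(c) A compact subgroup of $\rG$, or a semisimple element of $\rG_0$, is conjugate into $\rO(V)$. It therefore has a fixed point in $X$, and is trivial if it acts trivially on a nonempty open subset of $X/\rZ$.

Let $\Pi\subseteq\rG$ be a subgroup with $\chi(\Pi)$ dense in $\R^j$, and let a superscript $0$ denote identity components. Since $(\Pi\cap\rG^0)\rG_0^0$ is dense in $\rG^0$,
\begin{equation}\label{cen}
\begin{array}{l}
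\text{a discrete subgroup of }\rG\text{ normalized by }\Pi\\
\text{and centralized by }\rG_0^0\text{ is centralized by }\rG^0.
\end{array}
\end{equation}

\begin{lemma}\label{compl}
Let $S$ be a compact manifold with a $(\rG,X)$-structure of type {\rm(I)}, {\rm(II)} or {\rm(III)}. Suppose that its holonomy group $\Pi$ has $\chi(\Pi)$ dense and $\Pi/(\Pi\cap\rZ)$ nilpotent. Then $S=\Pi\backslash X$. A finite-index subgroup $\Pi'$ of $\Pi$ is a lattice in a simply connected nilpotent subgroup $\rH\subseteq\rG$, simply transitive on $X$. Furthermore, $\varrho(\rH)$ lies in the Zariski closure of $\varrho(\Pi')$, and $\rH\cap\rG_0$ is unipotent.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the Zariski closure of $\varrho(\Pi\rZ)$, and $\rF=\varrho^{-1}(\mathcal{A})$. Then $\rF/\rZ$ is nilpotent. The group $\mathcal{A}\,\varrho(\rG_0)$ is semialgebraic, hence closed, and so it contains $\varrho(\rG)$. Thus $\chi(\rF)=\R^j$. As $\rF\cap\rG_0$ is algebraic, $\rF$ has finitely many components. Passing to a finite covering of $S$, we assume that $\Pi\subseteq\rF^0$.

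{\it Transitivity.} Let $\rK$ be a maximal compact subgroup of $\rF^0$, and $p\in X$ any point fixed by $\rK$. By Remark~\ref{homot}, there is an equivariant mapping $\widetilde S\to\rF^0/\rK\to X$ with values in the orbit of $p$. It pulls the volume form back to a form with the same nonzero integral as the developing map does. The orbit of $p$ is therefore open. The image of $\rK$ in the connected nilpotent group $\rF^0/\rZ$ is central, so that $\rK$ acts trivially on an open subset of $X/\rZ$. By (c), $\rK$ is trivial. Hence $p$ is arbitrary, all orbits are open, and $\rF^0$ is transitive.

{\it Completeness.} The simply connected nilpotent group $\rF^0/\rZ$ acts transitively on $X/\rZ$, with a connected isotropy group. The latter is joined to $\rF^0/\rZ$ by a chain of connected subgroups, each normal and of codimension one in the next. Together with (a), this gives a tower $X=X_k\to\dots\to X_0=\{\text{point}\}$ of principal $\R$-bundles whose $\R$-actions commute with $\rF^0$. By a partition of unity, the generator of the $i$th action lifts to a vector field on $S$, which is complete. Its flow shows that the preimage in $\widetilde S$ of a point of $X_{i-1}$ is the product of $\R$ and the preimage of any point of $X_i$ above it. By induction, all these preimages are nonempty and connected. For $i=k$, this means that the developing map is bijective.

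{\it The group $\rH$.} Now $\Pi$ is discrete. By (\ref{cen}), $\Pi\cap\rZ$ is central in $\Pi$, and so $\Pi$ is nilpotent. Let $\rF_1\subseteq\rF$ be the preimage of the Zariski closure of $\varrho(\Pi)$. As before, it has finitely many components. The group $\rF_1^0$ is nilpotent and has no nontrivial compact subgroups, so it is simply connected. Remark~\ref{hull} applied to $\Pi'=\Pi\cap\rF_1^0$ yields $\rH$.

Finally, semisimple elements of a Zariski-connected nilpotent group are central. The semisimple part of an element of $\rH\cap\rG_0$ thus commutes with the transitive group $\rH$. Having a fixed point, it is trivial by (c).
\end{proof}

\section{Plane waves over the circle, and rank one}\label{ro}

\begin{proposition}\label{circl}
Let a compact orientable ECS manifold $M$ be a bundle over the circle. Suppose that the lifts of the fibres to $\tm$ are the levels of a function $t$, and that $\tm$ is locally isometric to plane-wave models by mappings preserving $t$. If the fibre has a nilpotent fundamental group, $\tm$ is a plane-wave model. If $\Gamma$ is Abelian, $M$ is an ECS torus.
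\end{proposition}

\begin{proof}
The levels of $t$ are connected, so that $f$ is a function on $I=t(\tm)$. Lemma~\ref{rigid} gives an isometric developing map $\tm\to\hm$ preserving $t$. Its holonomy takes values in the group generated by $\rN$ and (\ref{qpc}), and sends the fundamental group $\Pi$ of the fibre into $\rG_0$. By Remark~\ref{fgh}, the developing map is bijective on each level, and so $\tm=\hm$. Also, $\Pi$ is unipotent. Its Zariski closure $\rH\subseteq\rG_0$ is simply transitive on each level, by Remark~\ref{hull}.

Let $\Pi$, and hence $\rH$, be Abelian. Some $w\in\fh$ agrees with $\partial_s$ at one point. The difference $w-\partial_s$ commutes with $\fh$, and so it vanishes on a hypersurface. Therefore
\begin{equation}\label{dsh}
\partial_s\in\fh .
\end{equation}
For commuting Killing fields $w,w',w''\in\fh$, the Koszul formula gives $g(\nabla_{w'}w,w'')=0$. This means that the $\mathfrak{so}(V)$-component of $w$ is zero. Hence $\rH=\R\times\LL\subseteq\rN$, with $\LL$ as in Section~\ref{pw}, and the metric has the form (\ref{ros}).

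If $\Gamma$ is Abelian, it centralizes $\rH$. By (\ref{dsh}), its elements have $q=1$, and so $I=\R$. Each of them is given by $(t,z,y)\mapsto(t+p,z+a(t),y+b(t))$. Such a mapping preserves (\ref{ros}) only if $a$ and $b$ are constant and $U^*U$ has the period $p$. Thus $\Gamma$ is a lattice of translations.
\end{proof}

\begin{lemma}\label{props}
Every ECS torus is complete, of rank one, of index at least two, and of dimension $n\ge5$.
\end{lemma}

\begin{proof}
Completeness holds since $I=\R$. Both $U^*U$ and $U^*\dot U=(U^*U)\dot{\ }/2$ are periodic. It follows that $C=U(t+p)U(t)^{-1}$ is an isometry with $B(t+p)=CB(t)C^{-1}$. Hence $C$ is constant, $f$ is periodic, and $CA=AC$.

{\it The index.} Suppose that $V$ is definite, say positive definite. Then $U$ and $U^{-1}$ are bounded. Let $e,e'$ be unit eigenvectors of $A$ for eigenvalues $a<a'$. The function $b=\la Be,e\ra$ satisfies $\dot b+b^2\le f+a$. Thus, for every compactly supported vector-valued $\varphi$,
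\[
\int\left[|\dot\varphi|^2+(f+a)|\varphi|^2\right]\ge\int|\dot\varphi-b\varphi|^2\ge0 .
\]
The curve $w=U^*e'$ solves $\ddot w=(f+a')w$, and $|w|$ lies between two positive constants. For $\varphi=\eta w$, the inequality becomes $(a'-a)\int\eta^2|w|^2\le\int\dot\eta^2|w|^2$. This fails for $\eta(t)=\eta_0(t/k)$, with a fixed bump function $\eta_0$ and large $k$.

{\it The rank.} Suppose that $A=\pm\la e,\,\cdot\,\ra e$, with $e\ne0$ necessarily null. Doubling $p$, we may assume that $Ce=e$. For $u\in\LL$, the functions $h_u=\la e,u\ra$ are periodic solutions of $\ddot h=fh$, and have no common zero.

First let them span a plane, so that all solutions of $\ddot h=fh$ are periodic. Then each $u\in\LL$ is periodic modulo $e$, and the image of $C-\Id$ lies in $\R e$. An isometry with this property equals $\Id$. Thus each $u$ is periodic, and integrating $(h_u\dot u-\dot h_uu)\dot{\ }=\pm h_u^2e$ over a period gives $h_u=0$, a contradiction.

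Otherwise all $h_u$ are multiples of one function $h>0$. For $u\in\LL$, set $u'=h\dot u-\dot hu$. Then $\la u',e\ra=0$ and $(u')\dot{\ }=\pm hh_ue$, so that $\la u',w'\ra$ is constant for $u,w\in\LL$. As $\LL$ is Lagrangian, the periodic function $F=\la u,w\ra/h^2$ satisfies
\[
h^2\dot F=2\la u',w\ra/h,\qquad(h^2\dot F)\dot{\ }=2\la u',w'\ra/h^2\pm2h_uh_w .
\]
If $h_w=0$, integration over a period gives $\la u',w'\ra=0$, and then $\dot F=0$, that is, $\la u',w\ra=0$. The values of such $w$ fill $e^\perp$. So $u'$ is always a multiple of $e$. Taking $w=u$ and integrating once more, we again get $h_u=0$.

Hence the rank is one. Finally, no compact rank-one ECS manifold has dimension four \cite[Corollary F]{dt-metric}.
\end{proof}

\begin{proposition}\label{rkone}
A compact rank-one ECS manifold with nilpotent $\Gamma$ is aspherical. If $\Gamma$ is Abelian, it is finitely covered by an ECS torus.
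\end{proposition}

\begin{proof}
We pass to finite coverings when needed. If $M$ is not locally homogeneous, it is a bundle over the circle with the leaves of $\D^\perp$ as the fibres \cite[Theorem A]{dt-top}, and Proposition~\ref{circl} applies.

If $M$ is locally homogeneous, $|f|^{-1/2}$ is a nonconstant affine function of $t$ \cite[Section 3]{dt-new}. So $M$ is locally isometric to one model with $I=(0,\infty)$ and $f=c/t^2$. The transition mappings have $p=0$, and are described by Lemma~\ref{rigid}. Thus $dt/t$ is a closed $1$-form on $M$ without zeros. If its periods form a discrete group, Proposition~\ref{circl} applies again.

Otherwise the numbers $q$ occurring in (\ref{qpc}) form a dense semialgebraic subgroup of $(0,\infty)$, that is, the whole group. Then $M$ has a structure of type (I), and is aspherical by Lemma~\ref{compl}. If $\Gamma$ were Abelian, $\tm$ would have a transitive Abelian group of isometries, and would be flat.
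\end{proof}

\begin{remark}\label{neces}
A torus bundle over the circle with a complete rank-one ECS metric has a finite covering with $b_1\ge2$. Namely, $t$ then takes all real values. The metric is thus not locally homogeneous, and a finite covering is as in Proposition~\ref{circl}, with $q=1$ throughout $\Gamma$. If this covering had $b_1=1$, its two fibrations would have the same Abelian fibre group $\Pi$. By (\ref{dsh}), the monodromy would fix a nonzero vector in $\Pi\otimes\R=\fh$, contradicting $b_1=1$.
\end{remark}

\section{Compact leaves in rank two}\label{cl}

Let $M$ be a compact rank-two ECS manifold. By Selberg's lemma, after passing to a finite covering we may assume that
\begin{equation}\label{sel}
M\text{ is oriented, and }\lambda(\Gamma)\text{ is a torsion-free subgroup of }\mathrm{SL}(E).
\end{equation}
Then $\alpha$ is a $2$-form on $M$, and the volume form of $M$ equals $\alpha\wedge\mu$ for a unique volume form $\mu$ along the leaves.

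\begin{theorem}\label{fibr}
Under the assumption {\rm(\ref{sel})}, let some leaf be compact, with finite holonomy. Then the leaves are the fibres of a bundle projection of $M$ onto a closed oriented surface. Their volume, as a function on $\tm$, equals $Q\circ x$ for a homogeneous polynomial $Q$ of degree $n-3$ on $E$.
\end{theorem}

\begin{proof}
By (\ref{sel}), finite holonomy groups of leaves are trivial. Let $O$ be the union of the compact leaves with trivial holonomy. By Reeb's stability theorem, each of them has a neighborhood $L\times\Delta$ foliated by compact leaves, where $\Delta$ is a small disk in $\Sigma$. Thus $O$ is open. Fix an admissible $\tau$ on $\Delta$. Lemma~\ref{chart} provides a developing map
\begin{equation}\label{dev}
\widetilde L\times\Delta\to\hm\text{ covering }\Id_\Delta\text{, with a holonomy }\pi_1L\to\rG_0 .
\end{equation}

By Remark~\ref{homot}, there is an equivariant mapping $\nu:\widetilde L\to\rG_0/\rO(V)\approx\rN$. Since $\rO(V)$ fixes $(x,0,0)$, for each $x\in\Delta$ we obtain an equivariant mapping $\nu\cdot(x,0,0)=(x,v,\xi)$ of $\widetilde L$ into the leaf of $\hm$ over $x$. It may be used instead of (\ref{dev}) to compute the volume of $L\times\{x\}$. Here $v$ and $\xi$ depend linearly on $x$. By (\ref{bar}), up to a constant factor,
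\[
x^0\mu=dv^1\wedge\dots\wedge dv^{n-4}\wedge d\xi_1\wedge d\xi_2 .
\]
So $x^0$ times the volume is a homogeneous polynomial $Q_0$ of degree $n-2$. The same holds for $x^1$, with a polynomial $Q_1$. As $x^1Q_0=x^0Q_1$, the volume is a homogeneous polynomial $Q$ of degree $n-3$. This $Q$ is locally constant on the preimage of $O$ in $\tm$.

Suppose that $O\ne M$. Choose a path $c:[0,1]\to M$ which leaves $O$ only at $c(1)$, and let $L_s$ be the leaf through $c(s)$. Along a lift of $c$, the mapping $x$ is bounded. Hence so are the volumes of $L_s$ for $s<1$. In a fixed finite regular foliated atlas, each of these leaves thus has at most $k$ plaques, for some $k$. Distinct plaques of $L_1$ are limits of distinct plaques of $L_s$. So $L_1$ has at most $k$ plaques, and is compact.

If $\lambda(\pi_1L_1)$ had $k+1$ distinct elements, loops representing them would lift, for $s$ near $1$, to paths in $L_s$ starting in one plaque. Two of the paths would end in the same plaque, giving a loop in $L_s$ with nontrivial holonomy. This is impossible. Hence $L_1\subseteq O$, and the contradiction shows that $O=M$.
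\end{proof}

\section{Nilpotent fundamental groups in rank two}\label{ni}

In this section $M$ is a compact rank-two ECS manifold with (\ref{sel}), and $\Gamma$ is nilpotent. Passing to a finite covering, we assume that $\lambda(\Gamma)$ is Zariski-connected.

\begin{lemma}\label{cases}
One of the following four cases occurs.
\begin{enumerate}
\item[(P)] $M$ is a bundle over the circle as in Proposition~{\rm\ref{circl}}.
\item[(0)] Some leaf is compact, with trivial holonomy.
\item[(1)] Some compact two-sided hypersurface $S$, which is a union of leaves, has a neighborhood $O\approx S\times(-\epsilon,\epsilon)$ modeled on a pair $(\rG,\hm)$ as in {\rm(II)}. The slices of $O$ are the levels of $\phi$, and the holonomy group $\Pi$ has $\chi(\Pi)$ dense.
\item[(2)] $M$ has a structure of type {\rm(III)} with $\chi(\Pi)$ dense.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism $Y_0$ of $E$ commuting with $\lambda(\Gamma)$ gives rise to a basic section of $TM/\D^\perp$, namely, the component of $Y_0x$ tangent to $\Sigma$. We denote it by $Y_0$ as well.

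{\it Step 1: if $\psi=d\phi(Y_0)$ is not identically zero, for some such $Y_0$ and some basic function $\phi$ on $M$, then {\rm(0)} or {\rm(1)} holds.} If $d\phi\wedge d\psi\ne0$ somewhere, a regular level of $(\phi,\psi)$ yields (0). Otherwise, by Sard's theorem, $\psi$ is a nonzero constant on some component $S$ of a regular level of $\phi$. The flow of a lift of $Y_0/\psi$ identifies a neighborhood $O$ of $S$ with $S\times(-\epsilon,\epsilon)$, so that each slice carries the same foliation. On $S$ this foliation is defined by the basic, hence closed, $1$-form $dt=\alpha(Y_0,\,\cdot\,)$. If the periods of $dt$ form a discrete group, we get (0).

Let the periods be dense. The leaf space of the universal covering of $O$ is a strip with the coordinates $(\phi,t)$, on which $\pi_1S$ acts by a dense group of translations in $t$. These act on $x$ through $\lambda$. By continuity, all translations in $t$ act on $x$ by a one-parameter subgroup $e^{tY}$ of $\mathrm{SL}(E)$. For $T=h(\phi)\,\partial_\phi\otimes\partial_\phi$, equation (\ref{adm}) is a linear ordinary differential equation with the leading term $h''$. So a translation-invariant admissible $\tau$ exists, and Lemma~\ref{chart} gives (1).

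{\it Step 2: the unipotent case.} Let $\lambda(\Gamma)$ be unipotent, and hence triangular in suitable coordinates, fixing the function $x^0$ and the vector $e=\partial/\partial x^2$. Take $\phi=x^0$ and $Y_0x=x^0e$. Then $d\phi(Y_0)$ equals $-(x^0)^2$ times the radial component of $e$. So Step 1 applies unless $e$ is everywhere tangent to $\Sigma$.

In the remaining case $dt=x^0dx^1-x^1dx^0$ is a closed $1$-form on $M$ without zeros. Locally $x=(c(t),y)$, where $c=(x^0,x^1)$ satisfies $\ddot c=fc$, and $f$ is a function on $M$. The tensor $\tau=-\varepsilon y^2dt^2$ is admissible. Write $\xi=(\xi',\xi_2)$, and set $s=2\xi'(\dot c)$ and $v'=(y,\xi_2,v)$, with $\la v',v'\ra=2y\xi_2+\la v,v\ra$. Then
\[
g=[f\la v',v'\ra-\varepsilon y^2]\,dt^2+dt\,ds+\la dv',dv'\ra ,
\]
which has the form (\ref{met}). The function $f$ is nonconstant, but constant along the kernel of $dt$. The periods of $dt$ thus form a discrete group, and (P) follows.

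{\it Step 3: the other case.} If $\lambda(\Gamma)$ is not unipotent, it has two or three generalized weight spaces over $\C$. We may then identify $E$ with one of the algebras $\R^3$, $\R\times\C$, $\R\times\R[a]/(a^2)$, so that $\lambda(\Gamma)$ acts by multiplications. The determinant $\delta(x)$ of the multiplication by $x$ is a basic function on $M$. On the dense set where $\delta(x)\ne0$, the multiplication operators $Y_0$ span $TM/\D^\perp$. So Step 1 applies unless all basic functions on $M$ are constant.

Suppose they are. Then $x$ takes values in a component of a nonzero level of $\delta$. On this component, a two-dimensional Abelian subgroup of $\mathrm{SL}(E)$ acts simply transitively. Lifting $x$ to its universal covering $\Sigma=\R^2$, we see that $\Gamma$ acts on $\Sigma$ by translations. They form a dense subgroup, or else a character of $\R^2$ would give a nonconstant basic function. For translation-invariant $T$ one has $T^{jk}{}_{,jk}=0$, this being the $\alpha$-divergence of an invariant vector field. Also $\rho\ne0$, since $M$ is not locally symmetric. Hence (\ref{adm}) has an invariant solution, and Lemma~\ref{chart} gives (2).
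\end{proof}

\begin{proposition}\label{rktwo}
Either $M$ is aspherical, or $\Gamma$ satisfies condition {\rm(ii)} of Theorem~{\rm\ref{dicho}}. If $\Gamma$ is Abelian then, on some finite covering of $M$,
\begin{equation}\label{act}
\begin{array}{l}
\text{a torus acts by isometries, its fundamental group injects into }\Gamma,\\
\text{and some subspace }\fh_0\text{ of its Lie algebra is mapped}\\
\text{isomorphically onto }\D^\perp\text{ by the evaluation at each point.}
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
We go through the cases of Lemma~\ref{cases}.

\smallskip
{\it Cases {\rm(P)} and {\rm(2)}.} Here $M$ is aspherical, by Proposition~\ref{circl} or Lemma~\ref{compl}. The group $\Gamma$ is not Abelian: in case (P) this would contradict Lemma~\ref{props}, and in case (2) the metric would be flat.

\smallskip
{\it Case {\rm(0)}.} By Theorem~\ref{fibr}, $M$ is a bundle over a closed oriented surface. The latter has a nilpotent fundamental group, and so it is $T^2$ or $S^2$. Let $\Pi\subseteq\rG_0$ be the holonomy group in (\ref{dev}). Its adjoint action on $\fg_0$ factors through $\Gamma$, and $\rZ$ is central. So $\Pi$ is nilpotent. By Remarks~\ref{fgh} and~\ref{hull}, the mapping (\ref{dev}) is bijective, and $\Pi\cong\pi_1L$ is a lattice in a unipotent group $\rH\subseteq\rG_0$, simply transitive on the leaves.

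The Lie algebra $\fh$ is spanned by the nilpotent elements of $\fg_0$ whose time-one flows are the deck transformations of $\widetilde L\times\Delta$. This description involves no choices. Hence $\fh$ is a $\Gamma$-invariant subalgebra of the algebra $\fg_0$ of Killing fields on $\tm$, and trivializes $\D^\perp$ at every point.

If the base is $T^2$, then $M$ is aspherical and $\Pi\subseteq\Gamma$. An Abelian $\Gamma$ centralizes $\rH$, and the torus $\rH/\Pi$ then satisfies (\ref{act}).

If the base is $S^2$, the mapping $x$ descends to $S^2$, and so its image meets every ray in $E$. By (\ref{kom}), each $K_\omega$ has a zero. Thus $\fh\cap\fz=\{0\}$ and $\Pi\cap\rZ=\{1\}$. Consequently, $\Pi$ acts faithfully on $\fg_0$, and injects into $\Gamma$. By Lemma~\ref{radic}(b), $\dim\fh+\dim\,[\fh,\fh]\ge n+1$, and Remark~\ref{grow} gives (ii).

\smallskip
{\it Case {\rm(1)}.} Fix a component $S'$ of the preimage of $S$ in $\tm$. Let $\Gamma_S\subseteq\Gamma$ be its stabilizer, and $O'$ the corresponding component of the preimage of $O$. The kernel of the action of $\Pi$ on $\R\times\fg_0$, by $\chi$ and the adjoint representation, is $\Pi\cap\rZ$. The action on $\fg_0$ factors through $\Gamma_S$. So $\Pi/(\Pi\cap\rZ)$ is nilpotent, and Lemma~\ref{compl} applies to every slice of $O$.

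Thus $O=\Pi\backslash\hm$ and $O'=\kappa\backslash\hm$, where $\kappa$ is the kernel of $\Pi=\pi_1S\to\Gamma$. The group $\kappa$ acts trivially on $\fg_0$, and by (\ref{cen}) it commutes with $\rH$. So $\rH$ acts on $O'$. The quotient $\rH'=\rH/(\rH\cap\kappa)$ acts freely and properly there, and contains a finite-index subgroup $\Gamma'$ of $\Gamma_S$ as a cocompact lattice. The ideal $\fh_0=\fh\cap\fg_0$ has dimension $n-2$, and consists of Killing fields defined on all of $\tm$.

{\it A region with the stabilizer $\Gamma_S$.} The components of the preimage of $S$ are the edges of a tree, whose vertices are the components of the complement. The group $\Gamma$ acts on this tree without inversions, and transitively on the edges. A finitely generated nilpotent group acting in this way either fixes a vertex, or translates an invariant line \cite[Chapter I, Proposition 27]{serre}. Hence either
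\begin{equation}\label{tre}
\begin{array}{l}
\text{one endpoint of the edge }S'\text{ has valence one,}\\
\text{or the tree is a line on which }\Gamma\text{ acts by translations.}
\end{array}
\end{equation}
In both cases some endpoint $R\subseteq\tm$ of $S'$ has the stabilizer $\Gamma_S$. Then $\overline R/\Gamma'$ is compact.

{\it The action of $\rH'$ extends from $O'\cap R$ to $R$.} We first show that the fields in $\fh_0$ are complete on $\overline R$. Choose a chain of ideals $\fh^i$ from $\{0\}$ to $\fh_0$, with $[\fh,\fh^i]\subseteq\fh^{i-1}$, and a compact set in $\overline R$ meeting all $\Gamma'$-orbits. Let the fields in $\fh^{i-1}$ be complete, so that they generate a Lie group action, and let $w\in\fh^i$. The flow of $w$ exists on our compact set for some time $\epsilon'>0$. So does the flow of any field in $w+\fh^{i-1}$, since the two flows differ by a curve in that Lie group. All $\Gamma'$-translates of $w$ lie in $w+\fh^{i-1}$. The flow of $w$ therefore exists on all of $\overline R$ for the time $\epsilon'$, and $w$ is complete.

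These flows and $\Gamma'$ generate a group of isometries of $R$. On $O'\cap R$ it is a dense subgroup of $\rH'$, as $\chi(\Pi')$ is dense. By Remark~\ref{jets}, its closure in the isometry group of $R$ is $\rH'$, as claimed. The action on $R$ is proper, since $\Gamma'$ is cocompact in $\rH'$.

If $w\in\fh_0$ generates a relatively compact subgroup of $\rH'$, its flow acts on $\fg_0$ by a bounded group of unipotent operators. Hence
\begin{equation}\label{cpt}
\text{every such }w\text{ lies in }\fz .
\end{equation}
The isotropy groups are compact, so that, by (\ref{kom}), nonzero elements of $\fh_0$ have no zeros in $R$. The isotropy groups thus have dimension at most one.

{\it Suppose that some isotropy group contains a circle $\rK$, fixing $p\in R$.} Then $e^{tY}$ is a rotation group with the axis $\R x(p)$. It acts on $\fh_0\cap\fz$ unipotently, and hence trivially. So the elements $\omega$ of $\fh_0\cap\fz$ satisfy $\omega(x(p),\,\cdot\,)=0$, and vanish at $p$. Thus $\fh_0\cap\fz=\{0\}$. By (\ref{cpt}), the central circle $\rK$ is the maximal compact subgroup of $\rH'$. Therefore $\Gamma'$ projects onto a lattice in the simply connected group $\rH'/\rK$, whose Lie algebra is $\fh_0$. Lemma~\ref{radic}(b) and Remark~\ref{grow} give (ii).

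{\it Suppose that all isotropy groups are finite.} They are then central in $\rH'$, so that each of them fixes a hypersurface pointwise. As they preserve the orientation, they are trivial. Hence $R$ is a principal $\rH'$-bundle over an open interval, and $R/\Gamma'$ has two ends, each with a connected preimage in $R$. The vertex $R$ thus has valence two. By (\ref{tre}), the tree is a line, and $\tm$ is homotopy equivalent to $S'$. So $\kappa$ is trivial, $S'=X$, and $M$ is aspherical.

Finally, let $\Gamma$ be Abelian. We are then in the last situation, and $\rH$ is Abelian. Passing to a finite covering, we assume that $\Gamma'=\Gamma_S$. An element of $\fg_0$ fixed by $\Gamma_S$ commutes with $\rH$, by the Zariski-closure clause of Lemma~\ref{compl}. It therefore agrees on $S'$ with an element of $\fh_0$, and equals the latter by Remark~\ref{jets}. So $\fh_0$ is the fixed space of $\Gamma_S$ in $\fg_0$, and $\Gamma$ preserves it. Its fields are consequently complete on $\tm$, and trivialize $\D^\perp$ everywhere. As before, their flows and $\Gamma_S$ generate a group of isometries of $\tm$ with the closure $\rH$. The group $\Gamma$ normalizes $\rH$ and centralizes the lattice $\Gamma_S$, so it centralizes $\rH$. The torus $\rH/\Gamma_S$ satisfies (\ref{act}).
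\end{proof}

\section{Abelian fundamental groups in rank two}\label{ab}

\begin{proposition}\label{noab}
The fundamental group of a compact rank-two ECS manifold is not virtually Abelian.
\end{proposition}

\begin{proof}
Suppose it is. By Proposition~\ref{rktwo}, we may assume (\ref{sel}) and (\ref{act}), with $\Gamma$ Abelian. By Lemma~\ref{radic}(a), $\fh_0\cap\fz$ is a plane in $\Lambda^2E^*$. In suitable unimodular coordinates it is spanned by $x^0\wedge x^1$ and $x^0\wedge x^2$. The group $\lambda(\Gamma)\subseteq\mathrm{SL}(E)$ fixes this plane pointwise, and hence fixes $x^0$. Nonzero elements of $\fh_0$ have no zeros, so that, by (\ref{kom}), $x^0$ is a nowhere-zero function on $M$.

Thus $\bar g$ in (\ref{bar}) is a metric on $M$, and $\fh_0$ consists of its Killing fields. The parallel forms $dy^1,dy^2$ are defined on $M$, being $\bar g$-dual to a basis $w_1,w_2$ of $\fh_0\cap\fz$. We extend this to a basis $w_1,\dots,w_{n-2}$ of $\fh_0$. Below, $\nabla$ and $\flat$ refer to $\bar g$.

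The first homology of the acting torus injects into that of $M$. Averaging over the torus therefore yields closed $1$-forms $\theta^a$ with $\theta^a(w_b)=\delta^a_b$. Together with $dy^1,dy^2$ they form a closed coframe. The dual frame consists of commuting fields, which preserve the exterior product of the coframe. With respect to this volume form,
\begin{equation}\label{int}
\int_M\partial_ih=0\quad\text{for every basic function }h\text{ on }M,
\end{equation}
where $\partial_i=\partial/\partial y^i$.

By (\ref{cur}), the curvature tensor of $\bar g$ vanishes on each $w_a$. Since $w_a$ is a Killing field, $\nabla w_a$ is parallel. The basic functions $h_{ab}=\bar g(w_a,w_b)$ thus have parallel Hessians, that is, all $\partial_i\partial_jh_{ab}$ are constant. Applying (\ref{int}) twice, we see that $h_{ab}$ is constant.

Consequently, $dw_a^\flat(w_b,\,\cdot\,)=-dh_{ab}=0$. The parallel $2$-form $dw_a^\flat$ is then a constant multiple of $dy^1\wedge dy^2$. The constant is zero, since the exact form $dw_a^\flat\wedge\theta^1\wedge\dots\wedge\theta^{n-2}$ has integral zero. So every $w_a^\flat$ is closed.

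We may now take $w_3,\dots,w_{n-2}$ orthonormal, and replace $\theta^a$, for $a\ge3$, by $\pm w_a^\flat$. In the resulting closed coframe,
\[
\bar g=2\,dy^1\theta^1+2\,dy^2\theta^2+\sum_{a\ge3}\pm(\theta^a)^2+\tau_{ij}\,dy^idy^j ,
\]
where the $\tau_{ij}$ are basic functions {\it defined on all of $M$}. Locally this has the form (\ref{bar}). As $W\ne0$ everywhere, (\ref{cur}) shows that
\[
\partial_1^2\tau_{22}-2\partial_1\partial_2\tau_{12}+\partial_2^2\tau_{11}
\]
has no zeros. By (\ref{int}), its integral is zero. This contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{torus} and \ref{dicho}}\label{pf}

\begin{proof}[Proof of Theorem~\ref{dicho}]
The two alternatives clearly exclude each other. Suppose that (ii) fails. By Remark~\ref{grow}, after passing to a finite covering we may assume that $\Gamma$ is torsion-free and nilpotent. Propositions~\ref{rkone} and~\ref{rktwo} show that $M$ is aspherical. By Remark~\ref{grow} again, $\Gamma$ is Abelian, or else it would satisfy (ii). Proposition~\ref{noab} excludes rank two. So $M$ is finitely covered by an ECS torus, by Proposition~\ref{rkone}, and Lemma~\ref{props} gives the remaining claims in (i). The exponent $n+1$ is optimal by Remark~\ref{sharp}.

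Now let the original group $\Gamma$ be Abelian. Then $\tm$ is a rank-one model, and $\Gamma$ contains a lattice $\Lambda$ as in Definition~\ref{ecst}. Any $\gamma\in\Gamma$ replaces $t$ by $qt+p$, and $q=1$ since $\gamma$ commutes with $\Lambda$. By Lemma~\ref{rigid}, $\gamma$ acts on $\rG_0$ by an algebraic automorphism. It therefore centralizes the Zariski closure $\R\times\LL$ of $\Lambda\cap\rG_0$. As at the end of the proof of Proposition~\ref{circl}, $\gamma$ is a translation. Hence $M$ is an ECS torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Existence was established in Section~\ref{ex}. Conversely, any ECS metric on $T^n$ falls under case (i) of Theorem~\ref{dicho}, so that $n\ge5$ and the index is at least two.
\end{proof}

We have not decided whether the non-aspherical situations in the proof of Proposition~\ref{rktwo} actually occur. Theorem~\ref{dicho} does not depend on the answer, since they satisfy (ii).

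\begin{thebibliography}{99}

\bibitem{bass} H.\ Bass, {\it The degree of polynomial growth of finitely generated nilpotent groups}, Proc.\ London Math.\ Soc.\ (3) {\bf25} (1972), 603--614.

\bibitem{dr-tohoku} A.\ Derdzinski and W.\ Roter, {\it Projectively flat surfaces, null parallel distributions, and conformally symmetric manifolds}, Tohoku Math.\ J.\ {\bf59} (2007), 565--602.

\bibitem{dr-padge} A.\ Derdzinski and W.\ Roter, {\it Global properties of indefinite metrics with parallel Weyl tensor}, in: Pure and Applied Differential Geometry -- PADGE 2007, Shaker Verlag, Aachen, 2007, 63--72.

\bibitem{dr-jgp} A.\ Derdzinski and W.\ Roter, {\it On compact manifolds admitting indefinite metrics with parallel Weyl tensor}, J.\ Geom.\ Phys.\ {\bf58} (2008), 1137--1147.

\bibitem{dr-local} A.\ Derdzinski and W.\ Roter, {\it The local structure of conformally symmetric manifolds}, Bull.\ Belg.\ Math.\ Soc.\ {\bf16} (2009), 117--128.

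\bibitem{dr-compact} A.\ Derdzinski and W.\ Roter, {\it Compact pseudo-Riemannian manifolds with parallel Weyl tensor}, Ann.\ Global Anal.\ Geom.\ {\bf37} (2010), 73--90.

\bibitem{dt-new} A.\ Derdzinski and I.\ Terek, {\it New examples of compact Weyl-parallel manifolds}, Monatsh.\ Math.\ {\bf203} (2024), 859--871.

\bibitem{dt-top} A.\ Derdzinski and I.\ Terek, {\it The topology of compact rank-one ECS manifolds}, Proc.\ Edinb.\ Math.\ Soc.\ {\bf66} (2023), 789--809.

\bibitem{dt-metric} A.\ Derdzinski and I.\ Terek, {\it The metric structure of compact rank-one ECS manifolds}, Ann.\ Global Anal.\ Geom.\ {\bf64} (2023); arXiv:2304.10388.

\bibitem{dt-homog} A.\ Derdzinski and I.\ Terek, {\it Compact locally homogeneous manifolds with parallel Weyl tensor}, Adv.\ Geom.\ {\bf24} (2024), 493--503.

\bibitem{dt-corr} A.\ Derdzinski and I.\ Terek, {\it Corrections of minor misstatements in several papers on ECS manifolds}, arXiv:2404.09766.

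\bibitem{dt-rr} A.\ Derdzinski and I.\ Terek, {\it Ricci-recurrent ECS manifolds}, arXiv:2612.11391.

\bibitem{dries-wilkie} L.\ van den Dries and A.\ J.\ Wilkie, {\it Gromov's theorem on groups of polynomial growth and elementary logic}, J.\ Algebra {\bf89} (1984), 349--374.

\bibitem{ems} R.\ Edwards, K.\ Millett and D.\ Sullivan, {\it Foliations with all leaves compact}, Topology {\bf16} (1977), 13--32.

\bibitem{fgh} D.\ Fried, W.\ Goldman and M.\ W.\ Hirsch, {\it Affine manifolds with nilpotent holonomy}, Comment.\ Math.\ Helv.\ {\bf56} (1981), 487--523.

\bibitem{gh} W.\ Goldman and M.\ W.\ Hirsch, {\it Affine manifolds and orbits of algebraic groups}, Trans.\ Amer.\ Math.\ Soc.\ {\bf295} (1986), 175--198.

\bibitem{gromov} M.\ Gromov, {\it Groups of polynomial growth and expanding maps}, Publ.\ Math.\ IH\'ES {\bf53} (1981), 53--78.

\bibitem{kobayashi} S.\ Kobayashi, {\it Transformation Groups in Differential Geometry}, Springer, 1972.

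\bibitem{olszak} Z.\ Olszak, {\it On conformally recurrent manifolds, I: Special distributions}, Zesz.\ Nauk.\ Politech.\ \'Sl., Mat.-Fiz.\ {\bf68} (1993), 213--225.

\bibitem{raghunathan} M.\ S.\ Raghunathan, {\it Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{roter} W.\ Roter, {\it On conformally symmetric Ricci-recurrent spaces}, Colloq.\ Math.\ {\bf31} (1974), 87--96.

\bibitem{serre} J.-P.\ Serre, {\it Trees}, Springer, 1980.

\bibitem{terek} I.\ Terek, {\it Compact plane waves with parallel Weyl curvature}, in: Progress in Lorentzian Geometry, Springer Proc.\ Math.\ Stat.\ {\bf512}, Springer, 2025, 383--405.

\end{thebibliography}

\end{document}
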